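\documentclass[12pt,reqno]{amsart}
\usepackage[letterpaper,textwidth=6.6in,textheight=9.2in,centering]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}

\title{On Saroglou's Conjecture for Parallel Sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2014, Saroglou conjectured a sharp affine inequality for the parallel sections of origin-symmetric convex bodies in three dimensions, with ellipsoids as the only extremal bodies. In this paper, we prove the conjecture. We also obtain an explicit remainder term, which is linear in the relative volume of the part of the body outside its John ellipsoid. The linear order is optimal. The result implies a quantitative bound for second projection bodies and gives a short proof of Petty's projection inequality in $\R^3$.
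\end{abstract}

\maketitle

\section{Introduction and main results}

We work in the Euclidean space $\R^3$, with unit ball $B$ and unit sphere $\Sph^2$. By a convex body we mean a compact convex set with interior points. The class of convex bodies in $\R^3$ is denoted by $\mathcal K^3$, and its origin-symmetric members form the class $\mathcal K^3_e$. We write $V_j$ for $j$-dimensional volume and $h_K$ for the support function of $K$.

For $K\in\mathcal K^3_e$ and $u\in\Sph^2$, the parallel section function is
\[
A_{K,u}(t)=V_2\bigl(K\cap(u^\perp+tu)\bigr).
\]
We consider the quantities
\begin{equation}\label{eq:def-Q}
q(K,u)=\frac{1}{h_K(u)V_3(K)}
\left(\int_{-h_K(u)}^{h_K(u)}\sqrt{A_{K,u}(t)}\,dt\right)^{2},
\qquad
\mathcal Q(K)=\max_{u\in\Sph^2}q(K,u).
\end{equation}
The number $q(K,u)$ measures how flat the section function is. It is at most $2$, with equality when $A_{K,u}$ is constant on its support, and it equals $3\pi^2/16$ in every direction when $K$ is an ellipsoid. The functional $\mathcal Q$ is invariant under $\mathrm{GL}(3)$.

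This functional arose in the study of projection bodies. The projection body $\Pi K$ of $K\in\mathcal K^3$ is determined by $h_{\Pi K}(u)=V_2(K\mid u^\perp)$ for $u\in\Sph^2$, and we put $\Pi^2K=\Pi(\Pi K)$. Petty \cite{Petty} conjectured that, in every dimension $n\geq3$, ellipsoids are the only convex bodies of given volume whose projection body has minimal volume. For $n=3$ this is the inequality
\begin{equation}\label{eq:petty}
\mathcal P_3(K):=\frac{V_3(\Pi K)}{V_3(K)^2}\geq\frac{3\pi^2}{4}.
\end{equation}
Schneider \cite{Schneider1987} showed that every minimizer is homothetic to its second projection body. Saroglou \cite{Saroglou} then bounded $h_{\Pi^2K}$ from below in terms of parallel sections. In this way he obtained $\mathcal P_3(K)\geq6$, and he reduced \eqref{eq:petty} to the following statement.

\begin{conjecture}[{\cite[Conjecture~1.6]{Saroglou}}]\label{conj}
The functional $\mathcal Q$ attains its minimum on $\mathcal K^3_e$ precisely at the ellipsoids.
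\end{conjecture}

Local versions of Petty's conjecture were proved by Saroglou and Zvavitch \cite{SZ} and by Ivaki \cite{Ivaki}, and bodies of revolution were treated by Mielke-Sulz \cite{MS}. In 2026, Petty's conjecture was established for $n=3$ by Chen, Feng, Li, Xi and Xu \cite[Theorem~1.1]{CFLXX}, and for $n\geq4$ in \cite{OpenAI}. Inequality \eqref{eq:petty} yields no lower bound for $\mathcal Q$, because the Brunn--Minkowski inequality, which links the two problems, only bounds $\mathcal Q$ from above by data of $\Pi^2K$; see Lemma~\ref{lem:second}. We know of no earlier proof of Conjecture~\ref{conj}.

Let $J(K)$ be the John ellipsoid of $K\in\mathcal K^3_e$, that is, the ellipsoid of maximal volume contained in $K$. Set
\[
\delta(K)=1-\frac{V_3(J(K))}{V_3(K)}.
\]
Thus $\delta(K)\geq0$, and $\delta(K)=0$ exactly when $K$ is an ellipsoid. Our first result proves Conjecture~\ref{conj} with a remainder term.

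\begin{theorem}\label{thm:main}
For every $K\in\mathcal K^3_e$,
\begin{equation}\label{eq:main}
\mathcal Q(K)\geq\frac{3\pi^2}{16}\left(1+\frac{\delta(K)}{100}\right).
\end{equation}
In particular, $\mathcal Q(K)\geq3\pi^2/16$, with equality if and only if $K$ is an ellipsoid.
\end{theorem}

The constant $1/100$ has not been optimized, but the first power of $\delta(K)$ is best possible; see Proposition~\ref{prop:sharp}.

Our second result concerns the smallest multiple of $K$ that contains $\Pi^2K$, a quantity introduced in \cite{Saroglou}.

\begin{theorem}\label{thm:inclusion}
Let $K\in\mathcal K^3_e$ and $\lambda>0$. If $\Pi^2K\subset\lambda V_3(K)K$, then
\[
\lambda\geq\frac{3\pi^2}{4}\left(1+\frac{\delta(K)}{100}\right).
\]
\end{theorem}

By the reduction of Schneider and Saroglou, Theorem~\ref{thm:inclusion} gives back \eqref{eq:petty} together with its equality cases. We include this deduction as Corollary~\ref{cor:petty}, since the resulting proof is short and uses only classical tools. The corollary itself is due to \cite{CFLXX}. The text of that paper was not available to us, so we do not compare the two arguments. Nothing from \cite{CFLXX} or \cite{OpenAI} is used below.

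The direction $u$ in Theorem~\ref{thm:main} is found among the contact points of $K$ and its John ellipsoid. Averaging over these points is a familiar device from Ball's work on volume ratios \cite{Ball1991}. Here it produces a direction in which the section function satisfies a single moment inequality. The theorem then becomes a statement about convex sets in the plane.

\medskip
\noindent\textit{Plan of the paper.}
Section~\ref{sec:prelim} records the classical facts that we need and selects the direction $u$. Section~\ref{sec:main} proves the planar estimate, deduces Theorem~\ref{thm:main}, and shows that its remainder has the correct order. Section~\ref{sec:inclusion} contains the applications to projection bodies.

\section{Preliminaries}\label{sec:prelim}

The standard results on convex bodies and mixed volumes used below can be found in \cite{Schneider2014}.

Let $K\in\mathcal K^3_e$ and $u\in\Sph^2$. If $X$ is uniformly distributed in $K$, then $\langle X,u\rangle/h_K(u)$ has the density
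\[
f(s)=\frac{h_K(u)}{V_3(K)}A_{K,u}\bigl(h_K(u)s\bigr),\qquad -1\leq s\leq1,
\]
and a change of variables gives
\begin{equation}\label{eq:density}
q(K,u)=\left(\int_{-1}^1\sqrt{f(s)}\,ds\right)^2.
\end{equation}
So $\log q(K,u)$ is the R\'enyi entropy of order $1/2$ of this normalized marginal. For $T\in\mathrm{GL}(3)$, the density $f$ does not change when $(K,u)$ is replaced by $(TK,T^{-t}u/|T^{-t}u|)$. Hence $\mathcal Q(TK)=\mathcal Q(K)$. Also $\delta(TK)=\delta(K)$. For the unit ball we have $f(s)=\frac34(1-s^2)$, and \eqref{eq:density} gives $q(B,u)=3\pi^2/16$.

By Brunn's theorem, $\sqrt{A_{K,u}}$ is concave on $[-h_K(u),h_K(u)]$. It is also even and continuous on this interval.

We use John's theorem \cite{John} in the following form; see also \cite{Ball1992}. If $K\in\mathcal K^3_e$ and $J(K)=B$, then there are points $u_1,\ldots,u_m\in\Sph^2\cap\partial K$ and numbers $c_1,\ldots,c_m>0$ such that
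\begin{equation}\label{eq:john}
\sum_{i=1}^mc_i\langle z,u_i\rangle^2=|z|^2\quad(z\in\R^3),
\qquad\sum_{i=1}^mc_i=3.
\end{equation}
Since $B\subset K$, a plane supporting $K$ at $u_i$ also supports $B$ there. Therefore $h_K(u_i)=1$.

Finally, Minkowski's inequality states that
\begin{equation}\label{eq:mink2}
V_2(L,M)^2\geq V_2(L)V_2(M)
\end{equation}
for nonempty compact convex sets $L,M$ in a plane, and that
\begin{equation}\label{eq:mink3}
V_3(K,K,L)^3\geq V_3(K)^2V_3(L)
\end{equation}
for $K,L\in\mathcal K^3$. Equality holds in \eqref{eq:mink3} if and only if $K$ and $L$ are homothetic.

The next lemma selects the direction that will be used in the proof of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:direction}
Let $K\in\mathcal K^3_e$ satisfy $J(K)=B$. There is $u\in\Sph^2$ with $h_K(u)=1$ such that the function
\[
r(t)=\sqrt{A_{K,u}(t)/\pi},\qquad0\leq t\leq1,
\]
is continuous, concave and nonincreasing, and satisfies
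\begin{equation}\label{eq:constraints}
r(t)\geq\sqrt{1-t^2}\quad(0\leq t\leq 1),\qquad
\int_0^1r(t)^4\,dt\leq4\int_0^1t^2r(t)^2\,dt.
\end{equation}
\end{lemma}

\begin{proof}
Integrating \eqref{eq:john} over $K$, we find an index $i$ such that $u=u_i$ satisfies
\begin{equation}\label{eq:average}
3\int_K\langle z,u\rangle^2\,dz\geq\int_K|z|^2\,dz.
\end{equation}
We have $h_K(u)=1$. The function $r$ is the restriction of an even, continuous, concave function on $[-1,1]$, so it is nonincreasing. The first inequality in \eqref{eq:constraints} follows from $B\subset K$.

Among planar sets of area $\pi r^2$, the second moment about a given point is smallest for the disc centered at that point, where it equals $\pi r^4/2$. Hence
\[
\int_{K\cap(u^\perp+tu)}|z|^2\,dz\geq\pi t^2r(t)^2+\frac\pi2r(t)^4,\qquad 0\leq t\leq1.
\]
By Fubini's theorem and the symmetry of $K$, inequality \eqref{eq:average} now gives
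\[
3\int_0^1t^2r(t)^2\,dt\geq\int_0^1\Bigl(t^2r(t)^2+\frac12r(t)^4\Bigr)dt.
\]
This is the second inequality in \eqref{eq:constraints}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

In this section, points of the plane are written as $z=(t,y)$, and
\[
D=\{(t,y):t\geq0,\ y\geq0,\ t^2+y^2\leq1\}
\]
is the quarter of the unit disc in the first quadrant.

We first show that if a convex set adds little area to $D$, then the added part lies close to the circle on average. The estimate is in the spirit of the inequalities of Sz.-Nagy \cite{Nagy} between a function and its derivative.

\begin{lemma}\label{lem:excess}
Let $G$ be a compact convex set with $D\subset G\subset[0,1]^2$. Then
\begin{equation}\label{eq:excess}
\int_{G\setminus D}\bigl(|z|^2-1\bigr)\,dz\leq2^{-1/3}\,V_2(G\setminus D)^{5/3}.
\end{equation}
\end{lemma}

\begin{proof}
For $0\leq\theta\leq\pi/2$, let $\rho(\theta)\in[1,\sqrt2]$ be the radial function of $G$ in the direction $(\cos\theta,\sin\theta)$. Put
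\[
\varphi(\theta)=\arccos\frac1{\rho(\theta)}\in\Bigl[0,\frac\pi4\Bigr],
\qquad
\psi(\theta)=\rho(\theta)^2-1=\tan^2\varphi(\theta)\in[0,1].
\]
In polar coordinates,
\begin{equation}\label{eq:polar}
V_2(G\setminus D)=\frac12\int_0^{\pi/2}\psi\,d\theta,
\qquad
\int_{G\setminus D}\bigl(|z|^2-1\bigr)\,dz=\frac14\int_0^{\pi/2}\psi^2\,d\theta.
\end{equation}

We claim that $\varphi$ is $1$-Lipschitz and vanishes at $0$ and $\pi/2$. Both coordinates of the point $z=\rho(\theta)(\cos\theta,\sin\theta)\in G$ are at most $1$. Thus $\cos\theta\leq\cos\varphi(\theta)$ and $\sin\theta\leq\cos\varphi(\theta)$, that is,
\[
\varphi(\theta)\leq\theta\leq\frac\pi2-\varphi(\theta).
\]
In particular, $\varphi(0)=\varphi(\pi/2)=0$. The tangents from $z$ to the unit circle touch it at the polar angles $\theta\pm\varphi(\theta)$, which lie in $[0,\pi/2]$. Hence both points of tangency belong to $D$, and both tangent segments lie in $G$. If $|\theta'-\theta|\leq\varphi(\theta)$, the point of these segments with polar angle $\theta'$ has norm $1/\cos(\varphi(\theta)-|\theta'-\theta|)$. It follows that
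\[
\varphi(\theta')\geq\varphi(\theta)-|\theta'-\theta|.
\]
This inequality is trivial when $|\theta'-\theta|>\varphi(\theta)$, so the claim is proved.

Let $\varphi$ attain its maximum $\alpha$ at $\theta_0$, and set $\sigma=\tan^2\alpha=\max\psi\leq1$. We may assume that $\sigma>0$. The function $g(x)=\tan^2x\,(\sigma-\tan^2x)$ is nonnegative on $[0,\alpha]$. Since $|\varphi'|\leq1$ almost everywhere,
\[
\int_0^{\theta_0}g(\varphi)\,d\theta\geq\int_0^{\theta_0}g(\varphi)\varphi'\,d\theta=\int_0^\alpha g(x)\,dx.
\]
The same bound holds on $[\theta_0,\pi/2]$, with $-\varphi'$ in place of $\varphi'$. Substituting $v=\tan x$, we obtain
\[
\int_0^{\pi/2}\psi(\sigma-\psi)\,d\theta\geq2\int_0^{\sqrt\sigma}\frac{v^2(\sigma-v^2)}{1+v^2}\,dv.
\]
The measure $v^2(\sigma-v^2)\,dv$ on $[0,\sqrt\sigma]$ has total mass $\frac2{15}\sigma^{5/2}$, and the mean of $v^2$ with respect to it is $3\sigma/7\leq3/7$. By Jensen's inequality,
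\[
\int_0^{\pi/2}\psi(\sigma-\psi)\,d\theta\geq2\cdot\frac2{15}\sigma^{5/2}\cdot\frac7{10}=\frac{14}{75}\sigma^{5/2}.
\]
Write $X=\int_0^{\pi/2}\psi\,d\theta$. The function $x\mapsto xX-\frac{14}{75}x^{5/2}$ on $[0,\infty)$ is largest when $x^{3/2}=15X/7$. Therefore
\[
\int_0^{\pi/2}\psi^2\,d\theta\leq\sigma X-\frac{14}{75}\sigma^{5/2}
\leq\frac35\Bigl(\frac{15}7\Bigr)^{2/3}X^{5/3}\leq X^{5/3},
\]
where the last step is the inequality $3^3\cdot15^2=6075\leq6125=5^3\cdot7^2$. Together with \eqref{eq:polar}, this proves \eqref{eq:excess}.
\end{proof}

The moment condition in \eqref{eq:constraints} will enter through the polynomial
\begin{equation}\label{eq:def-F}
F(t,y)=y+\frac14\,y\,(2t^2-y^2).
\end{equation}
The following proposition bounds its integral without using that condition.

\begin{proposition}\label{prop:planar}
Let $r$ be a continuous, concave, nonincreasing function on $[0,1]$ with $r(t)\geq\sqrt{1-t^2}$. Let
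\[
C=\{(t,y):0\leq t\leq1,\ 0\leq y\leq r(t)\},\qquad\Omega=C\setminus D,\qquad S=V_2(\Omega).
\]
Then
\begin{equation}\label{eq:planar}
\int_\Omega F\,dz\leq0.84\,S+0.53\,S^2.
\end{equation}
\end{proposition}

\begin{proof}
We split $\Omega$ into
\[
\Omega_1=\Omega\cap\{y\leq1\},\qquad\Omega_2=\Omega\cap\{y>1\},
\]
and denote their areas by $S_1$ and $S_2$.

We first consider $\Omega_1$. For $z=(t,y)\in\Omega_1$, put $s=|z|^2-1\in[0,1]$. Then
\[
F(t,y)=\frac32\Bigl(1+\frac s3\Bigr)y-\frac34y^3\leq\sqrt{\frac23}\,\Bigl(1+\frac s3\Bigr)^{3/2},
\]
where we maximized over $y\geq0$ with $s$ fixed. The right-hand side is convex in $s$. Its values at $s=0$ and $s=1$ are $\sqrt{2/3}<0.8165$ and $8\sqrt2/9<1.2575$. Hence
\[
F(z)\leq0.8165+0.441\bigl(|z|^2-1\bigr),\qquad z\in\Omega_1.
\]
Apply Lemma~\ref{lem:excess} to $G=C\cap\{y\leq1\}$. Since $2^{-1/3}<0.8$, we get
\[
\int_{\Omega_1}F\,dz\leq0.8165\,S_1+0.353\,S_1^{5/3}.
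\]
The arithmetic-geometric mean inequality for the numbers $\frac{16}{81}$, $\frac94S_1$, $\frac94S_1$ gives $S_1^{2/3}\leq\frac{16}{243}+\frac32S_1$. Moreover, $0.8165+0.353\cdot\frac{16}{243}<0.84$ and $0.353\cdot\frac32<0.53$. Thus
\begin{equation}\label{eq:lower-part}
\int_{\Omega_1}F\,dz\leq0.84\,S_1+0.53\,S_1^2.
\end{equation}

We next consider $\Omega_2=C\cap\{y>1\}$. Since $r$ is nonincreasing, each horizontal slice of $\Omega_2$ with positive length has the form $[0,\tau]\times\{y\}$, where $0<\tau\leq1$. For such a slice, the rectangle $[0,\tau]\times[0,1]$ lies in $C$. Consequently,
\begin{equation}\label{eq:tau}
S_1\geq\int_0^\tau\bigl(1-\sqrt{1-t^2}\bigr)\,dt\geq\frac{\tau^3}6.
\end{equation}
The mean value of $F$ on the slice is
\[
\Bigl(1+\frac{\tau^2}6\Bigr)y-\frac{y^3}4\leq\frac4{3\sqrt3}\Bigl(1+\frac{\tau^2}6\Bigr)^{3/2},
\]
again by maximizing over $y\geq0$. The right-hand side is convex as a function of $\tau^2$. It is less than $0.77$ at $\tau=0$ and less than $0.98$ at $\tau=1$. Using $3\tau^2\leq1+2\tau^3$ and \eqref{eq:tau}, we see that the mean value is at most
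\[
0.77+0.21\,\tau^2\leq0.84+0.14\,\tau^3\leq0.84+S_1.
\]
Integration over $y>1$ yields
\begin{equation}\label{eq:upper-part}
\int_{\Omega_2}F\,dz\leq0.84\,S_2+S_1S_2.
\end{equation}
Since $0.53\,S_1^2+S_1S_2\leq0.53\,(S_1+S_2)^2$, adding \eqref{eq:lower-part} and \eqref{eq:upper-part} gives \eqref{eq:planar}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By linear invariance, we may assume that $J(K)=B$. Take $u$ and $r$ from Lemma~\ref{lem:direction}, and define $C$, $\Omega$ and $S$ as in Proposition~\ref{prop:planar}. Put
\[
N=\int_0^1r(t)\,dt,\qquad a=\int_0^1r(t)^2\,dt.
\]
Then $V_3(K)=2\pi a$ and $h_K(u)=1$, so that
\begin{equation}\label{eq:q-profile}
q(K,u)=\frac{2N^2}a,\qquad\delta(K)=1-\frac2{3a}.
\end{equation}
Comparing $C$ with $D$, we also have
\begin{equation}\label{eq:N-a}
N=\frac\pi4+S,\qquad a=\frac23+2\int_\Omega y\,dz.
\end{equation}

The moment inequality in \eqref{eq:constraints} says that
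\[
\int_Cy\,(2t^2-y^2)\,dz=\int_0^1\Bigl(t^2r(t)^2-\frac14r(t)^4\Bigr)dt\geq0.
\]
The corresponding integral over $D$ equals $\frac2{15}-\frac14\cdot\frac8{15}=0$. Hence the integral over $\Omega$ is nonnegative. By \eqref{eq:def-F}, \eqref{eq:N-a} and Proposition~\ref{prop:planar},
\begin{equation}\label{eq:a-bound}
a-\frac23=2\int_\Omega y\,dz\leq2\int_\Omega F\,dz\leq2\bigl(0.84\,S+0.53\,S^2\bigr).
\end{equation}
On the other hand, \eqref{eq:N-a} gives
\[
\frac{32}{3\pi^2}N^2-\frac23=2\Bigl(\frac8{3\pi}S+\frac{16}{3\pi^2}S^2\Bigr).
\]
Now
\[
\frac8{3\pi}>0.8488>1.01\cdot0.84,\qquad\frac{16}{3\pi^2}>0.54>1.01\cdot0.53.
\]
Combining these estimates with \eqref{eq:a-bound}, we obtain
\[
\frac{32}{3\pi^2}N^2\geq\frac23+1.01\Bigl(a-\frac23\Bigr)=a+\frac1{100}\Bigl(a-\frac23\Bigr).
\]
After division by $a$, equation \eqref{eq:q-profile} turns this into
\[
q(K,u)\geq\frac{3\pi^2}{16}\Bigl(1+\frac{\delta(K)}{100}\Bigr),
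\]
which proves \eqref{eq:main}.

If $\mathcal Q(K)=3\pi^2/16$, then $\delta(K)=0$, and hence $K=J(K)$. Conversely, every origin-symmetric ellipsoid has $\mathcal Q=\mathcal Q(B)=3\pi^2/16$.
\end{proof}

We close the section by showing that the remainder in \eqref{eq:main} has the correct order.

\begin{proposition}\label{prop:sharp}
For $\varepsilon>0$, let $K_\varepsilon=(1+\varepsilon)B\cap[-1,1]^3$. As $\varepsilon\to0$,
\[
\delta(K_\varepsilon)=3\varepsilon+O(\varepsilon^2),\qquad
\mathcal Q(K_\varepsilon)\leq\frac{3\pi^2}{16}(1+\varepsilon)^4.
\]
Hence $\delta(K)/100$ in \eqref{eq:main} cannot be replaced by $c\,\delta(K)^\gamma$ with $c>0$ and $\gamma<1$.
\end{proposition}

\begin{proof}
The John ellipsoid of the cube is $B$, and $B\subset K_\varepsilon\subset[-1,1]^3$. Thus $J(K_\varepsilon)=B$. The body $K_\varepsilon$ is obtained from $(1+\varepsilon)B$ by removing six caps of height $\varepsilon$, each of volume $O(\varepsilon^2)$. This gives the expansion of $\delta(K_\varepsilon)$.

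Since $K_\varepsilon\subset(1+\varepsilon)B$, the integral in \eqref{eq:def-Q} is at most $(1+\varepsilon)^2$ times its value for $B$. Since $B\subset K_\varepsilon$, the denominator in \eqref{eq:def-Q} is at least its value for $B$. The bound for $\mathcal Q(K_\varepsilon)$ follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:inclusion}}\label{sec:inclusion}

The link between parallel sections and the second projection body is the following inequality of Saroglou \cite{Saroglou}. We give a direct proof for completeness.

\begin{lemma}\label{lem:second}
For $K\in\mathcal K^3_e$ and $u\in\Sph^2$,
\begin{equation}\label{eq:second}
h_{\Pi^2K}(u)\geq4\,q(K,u)\,V_3(K)\,h_K(u).
\end{equation}
\end{lemma}

\begin{proof}
For $|t|\leq h_K(u)$, let $K_t=(K-tu)\cap u^\perp$. Let $Z\subset u^\perp$ be the planar convex body with support function
\[
h_Z=\int_{-h_K(u)}^{h_K(u)}\bigl(h_{K_t}+h_{-K_t}\bigr)\,dt.
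\]
If $v\in u^\perp$ is a unit vector, the slice of $K\mid v^\perp$ at height $t$ in the direction $u$ has length $h_{K_t}(u\times v)+h_{-K_t}(u\times v)$. By Fubini's theorem,
\[
h_{\Pi K}(v)=V_2(K\mid v^\perp)=h_Z(u\times v).
\]
Thus $\Pi K\mid u^\perp$ is a rotated copy of $Z$, and $h_{\Pi^2K}(u)=V_2(Z)>0$. Mixed area is linear in each support function, so \eqref{eq:mink2} gives
\[
V_2(Z)=\int_{-h_K(u)}^{h_K(u)}\bigl(V_2(K_t,Z)+V_2(-K_t,Z)\bigr)\,dt
\geq2\sqrt{V_2(Z)}\int_{-h_K(u)}^{h_K(u)}\sqrt{A_{K,u}(t)}\,dt.
\]
Dividing by $\sqrt{V_2(Z)}$ and squaring proves \eqref{eq:second}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inclusion}]
The inclusion $\Pi^2K\subset\lambda V_3(K)K$ and Lemma~\ref{lem:second} imply that $\lambda\geq4q(K,u)$ for every $u\in\Sph^2$. Hence $\lambda\geq4\mathcal Q(K)$, and Theorem~\ref{thm:main} completes the proof.
\end{proof}

Finally, we recover Petty's inequality in dimension three. The argument is the class reduction of \cite{Schneider1987}, as used in \cite{Saroglou}.

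\begin{corollary}[{\cite[Theorem~1.1]{CFLXX}}]\label{cor:petty}
Every $K\in\mathcal K^3$ satisfies $\mathcal P_3(K)\geq3\pi^2/4$, with equality if and only if $K$ is an ellipsoid.
\end{corollary}

\begin{proof}
The functional $\mathcal P_3$ is continuous and affine invariant. By John's theorem and Blaschke's selection theorem, it attains its minimum on $\mathcal K^3$. Let $K$ be any minimizer.

Write $S_L$ for the surface area measure of a convex body $L$. Cauchy's projection formula and Fubini's theorem give
\begin{equation}\label{eq:reciprocity}
V_3(\Pi K)=\frac16\int_{\Sph^2}\int_{\Sph^2}|\langle u,v\rangle|\,dS_K(u)\,dS_{\Pi K}(v)=V_3(K,K,\Pi^2K).
\end{equation}
By \eqref{eq:mink3},
\[
V_3(\Pi K)^3\geq V_3(K)^2V_3(\Pi^2K)=V_3(K)^2\,\mathcal P_3(\Pi K)\,V_3(\Pi K)^2.
\]
That is, $\mathcal P_3(K)\geq\mathcal P_3(\Pi K)$. Since $K$ is a minimizer, equality holds, and $K$ is homothetic to the origin-symmetric body $\Pi^2K$. After a translation, $K\in\mathcal K^3_e$ and $\Pi^2K$ is a dilate of $K$. Equation \eqref{eq:reciprocity} determines the factor:
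\[
\Pi^2K=\mathcal P_3(K)\,V_3(K)\,K.
\]
Theorem~\ref{thm:inclusion} now yields
\[
\frac{3\pi^2}4\Bigl(1+\frac{\delta(K)}{100}\Bigr)\leq\mathcal P_3(K)\leq\mathcal P_3(B)=\frac{3\pi^2}4.
\]
Thus the minimum is $3\pi^2/4$, and every minimizer is an ellipsoid. All ellipsoids attain the minimum by affine invariance.
\end{proof}

\end{document}
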